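\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dvec}{\mathbf{d}}
\newcommand{\ccB}{\mathcal{B}}
\newcommand{\ccI}{\mathcal{I}}
\newcommand{\ccT}{\mathcal{T}}
\newcommand{\defining}[1]{\textbf{#1}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\VSP}{VSP}

\title{Waring decompositions of monomials by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buczy\'nska, Buczy\'nski, and Teitler proved that the linear forms in a shortest
expression of a monomial as a sum of powers always form a complete intersection,
with equations of a prescribed shape.
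We give a short, self-contained proof, using one dimension count and division of polynomials.
The rank of the monomial is found in the same step.
We also recover their results on the dimension of the set of decompositions
and on uniqueness up to scaling.
\end{abstract}

\maketitle

\section{Introduction}

Consider the ways of writing a form $F \in \C[x_0,\dotsc,x_n]$ of degree $d$ as
$F = \ell_1^d + \dotsb + \ell_r^d$, with each $\ell_j$ linear.
The shortest ones are the \defining{Waring decompositions} of $F$,
and their length is the \defining{Waring rank} $R(F)$.
To a decomposition one attaches the set of points
$Q = \{[\ell_1],\dotsc,[\ell_r]\} \subset \PP^n$,
where the coordinate $\alpha_i$ on $\PP^n$ records the coefficient of $x_i$.

For instance, $4c\,x_0x_1 = (x_0+cx_1)^2 - (x_0-cx_1)^2$ gives a Waring decomposition
of $x_0x_1$ for each $c \neq 0$, and its two points are cut out by $\alpha_1^2 - c^2\alpha_0^2$.
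The main theorem of \cite{BBT} says that all Waring decompositions of all monomials
have equations of this kind.

\begin{thm}[Buczy\'nska, Buczy\'nski, Teitler]\label{thm: ci}
Let $F = x_0^{d_0} \dotsm x_n^{d_n}$, where $0 < d_0 \leq \dotsb \leq d_n$.
Let $\ccI \subset \C[\alpha_0,\dotsc,\alpha_n]$ be the homogeneous ideal
of the set of points $Q$ of any Waring decomposition of $F$.
Then there are forms $\phi_i$ of degree $d_i - d_0$ such that
\[
  \ccI = \bigl( \alpha_1^{d_1+1} - \phi_1 \alpha_0^{d_0+1}, \ \dotsc, \
                \alpha_n^{d_n+1} - \phi_n \alpha_0^{d_0+1} \bigr).
\]
In particular, $\ccI$ is a complete intersection of degrees $d_1+1,\dotsc,d_n+1$.
\end{thm}

Our purpose is to prove this theorem more simply.
We show that every function on $Q$ is interpolated by exactly one polynomial
in $\alpha_1,\dotsc,\alpha_n$ having degree at most $d_i$ in each $\alpha_i$.
Existence, applied to the function $\alpha_i^{d_i+1}$, produces the $i$-th equation.
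Uniqueness implies that these equations generate $\ccI$.

The equations come out in a normal form, so the other results announced in \cite{BBT} follow quickly.
Let $\VSP^{\circ}(F) \subset \Hilb_{R(F)}(\PP^n)$ consist of the sets $Q$
of all Waring decompositions of $F$.
Its closure $\VSP(F)$ is the \emph{variety of sums of powers}.
In the next three statements, all from \cite{BBT}, $F$ is as in Theorem~\ref{thm: ci}.

\begin{thm}\label{thm: dim}
The variety $\VSP(F)$ is irreducible of dimension $\sum_{i=1}^n h(d_i-d_0)$,
where $h$ is the Hilbert function of
$\C[\alpha_0,\dotsc,\alpha_n]/(\alpha_1^{d_1+1},\dotsc,\alpha_n^{d_n+1})$.
\end{thm}

\begin{cor}\label{cor: dim}
The dimension of $\VSP(F)$ is $n$ if $d_0 = d_n$, and is greater than $n$ otherwise.
\end{cor}

\begin{thm}\label{thm: unique}
The group $\ccT = \{\lambda \in (\C^*)^{n+1} \mid \prod \lambda_i^{d_i} = 1\}$,
acting by $x_i \mapsto \lambda_i x_i$, has a single orbit on $\VSP^{\circ}(F)$
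exactly when all the $d_i$ are equal.
\end{thm}

The rank $R(F) = (d_1+1)\dotsm(d_n+1)$ was found by Ranestad and Schreyer \cite{RS}
for equal exponents, and by Carlini, Catalisano, and Geramita \cite{CCG} in general.
The original proof of Theorem~\ref{thm: ci} determines the whole Hilbert function of $\ccI$
through a sequence of inequalities, and then constructs generators by induction on the degree.
The shortest earlier proof known to us is that of Bhat and Sebastian \cite[\textsection 3]{BS},
who treat a larger class of forms.
For a monomial it runs as follows.
The rank formula and a result of Carlini, Catalisano, Chiantini, Geramita, and Woo
\cite[Prop.~3.6]{CCCGW} determine $\ccI:\alpha_0$ and $\ccI + (\alpha_0)$,
and hence the Hilbert series of $\ccI$.
A comparison of Hilbert functions determines $\ccI + (\alpha_0^2)$.
A computation with colon ideals and an argument of Nakayama type give the equations,
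and another comparison of Hilbert functions shows that they generate.

The proof below needs neither Hilbert functions, nor properties of regular sequences,
nor prior knowledge of the rank.
It occupies \textsection\textsection\ref{sec: explicit}--\ref{sec: ci}
and relies on no outside result.
Several of its ingredients have appeared before.
The identity in \textsection\ref{sec: explicit} is taken from \cite[\textsection 2]{BBT},
and Lemma~\ref{lem: apolarity} is the easy half of the classical apolarity lemma.
Proposition~\ref{prop: interpolation} is an affine form of the lower bound of \cite[Prop.~3.1]{CCG}
and of its equality case in \cite{CCCGW};
our multiplication by $\alpha_0$ corresponds to their passage to $\ccI:\alpha_0$.
Shi, Lindberg, and Kileel \cite[\textsection 5]{SLK} also work with a monomial basis
in the chart $\alpha_0 = 1$, where they use Hankel matrices
to bound the rank and parametrize the decompositions.
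The division in Lemma~\ref{lem: division} is standard;
for a grid of points it is the argument for Alon's Combinatorial Nullstellensatz \cite[Thm~1.1]{Alon}.
The saving here comes from applying Lemma~\ref{lem: apolarity} a second time,
to the interpolated equations, which gives their degrees
and the full factor $\alpha_0^{d_0+1}$ at once.

\subsection*{Notation}

Throughout, $F$ is as in Theorem~\ref{thm: ci}, and $n \geq 1$, the case $n=0$ being trivial.
Put
\[
  d = d_0 + \dotsb + d_n, \qquad
  N = (d_1+1)\dotsm(d_n+1), \qquad
  \alpha^{\dvec} = \alpha_0^{d_0} \dotsm \alpha_n^{d_n}.
\]
We identify $\C^n$ with the chart $\alpha_0 = 1$ of $\PP^n$,
and write $A = \C[\alpha_1,\dotsc,\alpha_n]$.
Let $B \subset A$ be the span of the monomials dividing
$\alpha_1^{d_1} \dotsm \alpha_n^{d_n}$, so that $\dim B = N$.
The homogenization $\tilde g$ of a nonzero $g \in A$ is obtained by replacing
each monomial $m$ of $g$ with $\alpha_0^{\deg g - \deg m} m$.

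\section{Upper bound for the rank}\label{sec: explicit}

Let $\zeta_i$ run over the $(d_i+1)$-th roots of unity, for $i = 1,\dotsc,n$. Then
\begin{equation}\label{eq: explicit}
  \sum_{\zeta_1,\dotsc,\zeta_n} \zeta_1 \dotsm \zeta_n \,
     (x_0 + \zeta_1 x_1 + \dotsb + \zeta_n x_n)^d
  = N \binom{d}{d_0,\dotsc,d_n} F .
\end{equation}
Indeed, the coefficient of $x_0^{e_0} \dotsm x_n^{e_n}$ on the left is
$\binom{d}{e_0,\dotsc,e_n} \prod_{i=1}^n \sum_{\zeta_i} \zeta_i^{e_i+1}$.
The $i$-th sum equals $d_i+1$ if $e_i = d_i + k_i(d_i+1)$ for an integer $k_i \geq 0$,
and is zero otherwise.
So for a nonzero coefficient we have $0 \leq e_0 = d_0 - \sum k_i(d_i+1)$.
As $d_0 \leq d_i$, all the $k_i$ vanish, which proves \eqref{eq: explicit}.
Absorbing the scalars into the linear forms, we get $R(F) \leq N$.

\section{Interpolation}\label{sec: interpolation}

Fix a Waring decomposition $F = \ell_1^d + \dotsb + \ell_r^d$,
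with set of points $Q$ and ideal $\ccI$.

\begin{lem}\label{lem: apolarity}
No monomial occurring in a form $G \in \ccI$ divides $\alpha^{\dvec}$.
\end{lem}

\begin{proof}
We may assume $t = \deg G \leq d$.
Let $G(\partial)$ be the operator obtained by substituting $\partial/\partial x_i$ for $\alpha_i$.
For $\ell = a_0x_0 + \dotsb + a_nx_n$ we have
\begin{equation}\label{eq: derivative}
  G(\partial)\, \ell^d = \frac{d!}{(d-t)!}\, G(a_0,\dotsc,a_n)\, \ell^{d-t} ,
\end{equation}
so $G(\partial) F = 0$.
But the divisors of $\alpha^{\dvec}$ take $F$ to nonzero multiples of distinct monomials,
and all other monomials take $F$ to zero.
Hence each divisor has coefficient zero in $G$.
\end{proof}

\begin{prop}\label{prop: interpolation}
We have $r = N$ and $Q \subset \C^n$,
and every function $Q \to \C$ is the restriction of a unique element of $B$.
\end{prop}

\begin{proof}
Let $Q' = Q \cap \C^n$, and suppose a nonzero $b \in B$ vanishes on $Q'$.
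Then $\alpha_0 \tilde b$ vanishes on all of $Q$.
If $m$ is a monomial of highest degree in $b$,
then $\alpha_0 m$ occurs in $\alpha_0 \tilde b$,
and it divides $\alpha^{\dvec}$ because $d_0 \geq 1$.
This contradicts Lemma~\ref{lem: apolarity}.
So the restriction map $B \to \C^{Q'}$ is injective,
and with \textsection\ref{sec: explicit} we obtain
\[
  N = \dim B \leq \# Q' \leq \# Q \leq r \leq N .
\]
Thus $r = N$, $Q' = Q$, and the restriction map is bijective.
\end{proof}

\section{Complete intersections}\label{sec: ci}

\begin{lem}\label{lem: division}
Let $Z \subset \C^n$ be a set on which no nonzero element of $B$ vanishes identically.
If forms $G_i = \alpha_i^{d_i+1} - \phi_i \alpha_0^{d_0+1}$, $i = 1,\dotsc,n$, vanish on $Z$,
then they generate its homogeneous ideal.
\end{lem}

\begin{proof}
In a form $G$ vanishing on $Z$, replace factors $\alpha_i^{d_i+1}$, $i \geq 1$,
by $\phi_i \alpha_0^{d_0+1}$ for as long as possible.
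This stops, since each replacement preserves the total degree and raises the exponent of $\alpha_0$.
The result is a form $H \equiv G$ modulo $(G_1,\dotsc,G_n)$
with $H(1,\alpha_1,\dotsc,\alpha_n) \in B$.
It vanishes on $Z$, so $H = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: ci}]
By Proposition~\ref{prop: interpolation}, for each $i = 1,\dotsc,n$ there is $b_i \in B$ such that
\[
  g_i = \alpha_i^{d_i+1} - b_i
\]
vanishes on $Q$. Thus $\tilde g_i \in \ccI$.
Each monomial $m$ of $b_i$ occurs in $\tilde g_i$ as $\alpha_0^e m$, where $e = \deg g_i - \deg m$,
and Lemma~\ref{lem: apolarity} forces $e \geq d_0+1$.
Hence the only monomial of highest degree in $g_i$ is $\alpha_i^{d_i+1}$, and
\[
  \tilde g_i = \alpha_i^{d_i+1} - \phi_i \alpha_0^{d_0+1}
\]
for a form $\phi_i$ of degree $d_i - d_0$.
By Proposition~\ref{prop: interpolation} and Lemma~\ref{lem: division},
these $n$ forms generate $\ccI$.
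Since $Q$ has codimension $n$, the ideal $\ccI$ is a complete intersection.
\end{proof}

\section{The variety of sums of powers}\label{sec: vsp}

It remains to deduce Theorems~\ref{thm: dim} and \ref{thm: unique}.
Here we use a standard fact about Gr\"obner bases
\cite[Ch.~2, \textsection 9 and Ch.~5, \textsection 3]{CLO}:
if $g_1,\dotsc,g_n \in A$ have pairwise coprime leading monomials in some monomial order,
then the monomials divisible by none of these form a basis of $A/(g_1,\dotsc,g_n)$.
For the equations at hand, this basis is also used in \cite{CKOV}.

Let $B_{\leq t}$ be the space of polynomials in $B$ of degree at most $t$.
Completing its monomials to degree $t$ with powers of $\alpha_0$ shows that $\dim B_{\leq t} = h(t)$.
Put
\[
  \ccB = B_{\leq d_1-d_0} \times \dotsb \times B_{\leq d_n-d_0} .
\]
For $b = (b_1,\dotsc,b_n) \in \ccB$ let $g_i = \alpha_i^{d_i+1} - b_i$,
and let $Z_b \subset \PP^n$ be the scheme defined by $\tilde g_1,\dotsc,\tilde g_n$.
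These forms have the shape $\alpha_i^{d_i+1} - \phi_i \alpha_0^{d_0+1}$,
so $Z_b$ misses the hyperplane $\alpha_0 = 0$.

\begin{prop}\label{prop: parameters}
The assignment $b \mapsto Z_b$ is an injective morphism $\ccB \to \Hilb_N(\PP^n)$.
It maps a nonempty open set $U \subset \ccB$ onto $\VSP^{\circ}(F)$.
\end{prop}

\begin{proof}
In a monomial order refining the degree, the leading monomial of $g_i$ is $\alpha_i^{d_i+1}$.
So $B$ maps isomorphically onto the coordinate ring $A/(g_1,\dotsc,g_n)$ of $Z_b$.
In particular $Z_b$ determines each $b_i$, as the element of $B$ equal to $\alpha_i^{d_i+1}$ in this ring.
By division, the $N$ monomials in $B$ span the coordinate ring of the total family over $\C[\ccB]$.
They are independent over $\C[\ccB]$, since the coefficients of a relation vanish at every $b$.
Thus the family is flat of degree $N$, and it defines a morphism.

Let $U$ be the preimage of the open set of reduced schemes.
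The image of $U$ contains $\VSP^{\circ}(F)$ by the proof of Theorem~\ref{thm: ci},
so $U$ is nonempty.
Conversely, let $b \in U$ and $Z_b = \{[\ell_1],\dotsc,[\ell_N]\}$.
By Lemma~\ref{lem: division} the ideal of $Z_b$ is generated by the $\tilde g_i$,
and $\tilde g_i(\partial) F = 0$ because no monomial of $\tilde g_i$ divides $\alpha^{\dvec}$.
By \eqref{eq: derivative}, every form of degree $d$ annihilating all the $\ell_j^d$
therefore annihilates $F$.
Differentiation is a perfect pairing in degree $d$, so $F = \sum c_j \ell_j^d$ for some scalars $c_j$.
None of these is zero, as $R(F) = N$. Hence $Z_b \in \VSP^{\circ}(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: dim} and Corollary~\ref{cor: dim}]
By Proposition~\ref{prop: parameters}, $\VSP(F)$ is irreducible of dimension
$\dim \ccB = \sum_{i=1}^n h(d_i-d_0)$.
The corollary follows because $h(0) = 1$,
while for $t \geq 1$ the space $B_{\leq t}$ contains both $1$ and $\alpha_1$.
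\end{proof}

\begin{example}
Every Waring decomposition of $x_0x_1^2x_2^3$ has $12$ points, all in $\C^2$.
On them $\alpha_1^3$ agrees with a polynomial of degree at most $1$,
and $\alpha_2^4$ with a polynomial of degree at most $2$.
These two polynomials determine the points, and $\VSP(x_0x_1^2x_2^3)$ has dimension $3+6 = 9$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm: unique}]
Since $\dim \ccT = n$, Corollary~\ref{cor: dim} rules out a single orbit when $d_0 < d_n$.
Now let all the $d_i$ equal $k$.
Then a set $Q \in \VSP^{\circ}(F)$ is given in $\C^n$ by equations $\alpha_i^{k+1} = b_i$
with constant $b_i$, and these constants are nonzero because $Q$ has $(k+1)^n$ points.
Scaling by $\lambda$ replaces $b_i$ with $(\lambda_i/\lambda_0)^{k+1} b_i$.
Choose the ratios $\lambda_i/\lambda_0$ to make all these values $1$,
and then multiply $\lambda$ by a scalar so that it lies in $\ccT$.
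This moves $Q$ to $Z_{(1,\dotsc,1)}$, so there is only one orbit.
\end{proof}

\end{document}
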